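\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mpair}{m_{\textnormal{pair}}}

\title{On off-diagonal Ramsey numbers of multipartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_d^{(3)}(n)$ be the complete $d$-partite $3$-uniform hypergraph with parts of order $n$. For large $d$, it contains almost all triples of its vertex set. We prove that $r(H,K_d^{(3)}(n))\le 2^{O(n\log n)}$ for every fixed $3$-uniform hypergraph $H$ and every fixed $d$. This is sharp for every $d\ge3$ and a large class of $H$, including all cliques on at least four vertices, and improves the general bound $2^{O(n^2)}$ of Conlon, Fox and Sudakov. We also disprove a conjecture of Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete, according to which every $3$-uniform Ramsey number is attained, up to a fixed power, by a pair construction of subpolynomial complexity.
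\end{abstract}

\section{Introduction}

For $3$-uniform hypergraphs (or $3$-graphs) $G$ and $H$, the \emph{Ramsey number} $r(G,H)$ is the least $N$ for which every red/blue coloring of the triples of an $N$-element set has a red $G$ or a blue $H$. In the off-diagonal problem, the red hypergraph is fixed and the blue one grows. For cliques and fixed $s\ge4$, Conlon, Fox and Sudakov~\cite{CFS} proved that
\[2^{\Omega(n\log n)}\le r(K_s^{(3)},K_n^{(3)})\le 2^{O(n^{s-2}\log n)}.\]
Much has since been learned about the growth of $r(H,K_n^{(3)})$ for sparser $H$ (see, for example,~\cite{CFG,CHNP,FH,MP}), but no fixed $H$ is known for which it exceeds $2^{O(n\log n)}$.

The lower bound $2^{\Omega(n\log n)}$ does not require a blue clique. Write $K_d^{(3)}(n)$ for the $3$-graph with $d$ parts of order $n$ whose edges are the triples meeting three different parts, so that $K_3^{(3)}(n)=K_{n,n,n}^{(3)}$. Extending work of Fox and He~\cite{FH}, Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete~\cite[Theorem 1.1]{CFG} introduced a density parameter $\mpair(H)$ and showed that
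\begin{equation}\label{eq:lower}
r(H,K_{n,n,n}^{(3)})\ge 2^{\Omega_H(n\log n)}\qquad\text{whenever }\mpair(H)\ge\tfrac12.
\end{equation}
Their condition holds for all cliques on at least four vertices. They proved a matching upper bound when $H$ can be built so that each new edge covers a new pair. For general $H$, they noted that the methods of~\cite{CFS3} give $2^{O(n^{2-\eps})}$ with $\eps=\eps(H)>0$, and suggested that the truth might always be $2^{O(n\log n)}$. For an arbitrary fixed number of parts, the best general bound we are aware of is $2^{O(n^2)}$, due to Conlon, Fox and Sudakov~\cite{CFS2}.

Our main result is that $n\log n$ is an upper bound on the exponent for every $H$ and any fixed number of parts.

\begin{thm}\label{thm:main}
For every $3$-graph $H$ and every $d\ge3$, there exists $C$ such that, for all $n\ge2$,
\[r(H,K_d^{(3)}(n))\le 2^{Cn\log n}.\]
Hence, by~\eqref{eq:lower}, $r(H,K_d^{(3)}(n))=2^{\Theta(n\log n)}$ whenever $\mpair(H)\ge\frac12$.
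\end{thm}

The $3$-graph $K_d^{(3)}(n)$ contains more than a $1-3/d$ fraction of the triples on its vertex set. Thus, for every $\eps>0$, one can delete at most an $\eps$ fraction of the edges of $K_n^{(3)}$ so that its Ramsey number against each fixed $H$ is $2^{O(n\log n)}$. We do not obtain a new bound for the complete hypergraph itself, and that problem remains open.

Theorem~\ref{thm:main} should be compared with a result of Amir, Shapira and Tyomkyn~\cite{AST}, which implies that an $H$-free $3$-graph on $N$ vertices has $\Omega_{H,\eps}(\log N)$ vertices spanning density at most $\eps$. Their result does not control where the remaining edges lie. Ours excludes all edges across $d$ parts at the cost of a factor $\log\log N$, and~\eqref{eq:lower} shows that this cost is necessary.

Our second result concerns the colorings used to prove lower bounds. Following~\cite{CFG}, a \emph{pair construction of complexity $p$} is given by maps $f:\binom{[N]}2\to[p]$ and $g:[p]^3\to\{\text{red},\text{blue}\}$, the triple $x<y<z$ receiving the color $g(f(xy),f(yz),f(zx))$. Let $r^p(G,H)$ be the Ramsey number when only such colorings are allowed. Conjecture 4.1 of~\cite{CFG} asserts that there is an absolute constant $a>0$ for which $r^p(G,H)\ge r(G,H)^a$ as soon as $p>r(G,H)^{o(1)}$. A short argument shows that this is false, even if $p$ is allowed to be a small power of the Ramsey number.

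\begin{thm}\label{thm:pair}
Fix $s\ge2$ and let $G=K_{s,s,s}^{(3)}$ and $H=K_{1,n,n}^{(3)}$, with $n$ sufficiently large. Then
\[r(G,H)\ge n^{s^2/4}\qquad\text{and}\qquad r^p(G,H)\le(22np)^{s+1}\quad\text{for all }p.\]
In particular, $r^p(G,H)\le r(G,H)^{9/s}$ for all $p\le r(G,H)^{1/s^2}$.
\end{thm}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:pair} in Section~\ref{sec:pair}, and close with some open problems. Logarithms are natural, all probability spaces are finite and $D(\cdot\|\cdot)$ denotes relative entropy.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The proof follows the outline of the Erd\H os--Rado argument~\cite{ER}. We keep a bounded number of large vertex sets, together with a graph that has many cliques across them. Each step selects either one vertex that is red with all surviving edges or $n$ vertices that are blue with all surviving edges. The difficulty lies in the blue step. Adding $n$ vertices naively could reduce the clique density from $\gamma$ to $\gamma^n$, whereas we need it to remain at least $\gamma^{O(1)}$.

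In Section~\ref{sec:reduction}, we state a lemma that achieves this and deduce the theorem from it. We prove a correlation inequality in Section~\ref{sec:star} and use it to prove the lemma in Section~\ref{sec:key}.

\subsection{Adding many vertices at once}\label{sec:reduction}

In the following lemma, one should think of $\omega$ as a candidate vertex together with some auxiliary data, of $K$ as the family of cliques and of $B$ as the pairs that would create a red triple.

\begin{lemma}\label{lem:key}
For every $t\ge1$, there exists $C$ such that the following holds for $n$ sufficiently large and $e^{-\sqrt n}\le\gamma\le1/n$. Let $\Omega=X\times Z$ and $V_1,\dots,V_t$ be nonempty finite sets with $|X|\ge\gamma^{-Cn}$, and let $\pi$ be the uniform measure on $\Omega\times V_1\times\dots\times V_t$. Given $K\subseteq V_1\times\dots\times V_t$ and sets $N_j(\omega)\subseteq V_j$ for $\omega\in\Omega$, let
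\[S=\{(\omega,y):y\in K\text{ and }y_j\in N_j(\omega)\text{ for all }j\}.\]
Suppose that $\pi(S)\ge\gamma$ and that $B\subseteq S$ satisfies $\pi(B)\le\gamma^{7t}$. Then there are $\omega_1,\dots,\omega_n\in\Omega$ with distinct first coordinates and sets $U_j\subseteq\bigcap_iN_j(\omega_i)$ such that
\begin{enumerate}
\item $|U_j|\ge\gamma^{Cn}|V_j|$ for all $j$;
\item at least $\gamma^C\prod_j|U_j|$ tuples $y\in K\cap\prod_jU_j$ satisfy $(\omega_i,y)\notin B$ for all $i$.
\end{enumerate}
\end{lemma}

The \emph{clique density} of a multipartite graph is the proportion of transversals of its parts that form cliques. Let $m(t)=r(K_t,K_t)$ be the graph Ramsey number.

\begin{lemma}\label{lem:step}
For all $t\ge2$ and $A\ge1$, there exists $A'\ge A$ such that the following holds for $n$ sufficiently large. Let $\Gamma$ be a graph with disjoint parts $V_0,\dots,V_{m(t)}$, each of order at least $n^{A'n}$, and clique density at least $n^{-A}$. Color the triples of its vertices red and blue. Then there are a set $Q\subseteq V_0$, a $t$-set $I\subseteq[m(t)]$, sets $U_j\subseteq V_j$ for $j\in I$ and a subgraph $\Gamma'\subseteq\Gamma$ with parts $(U_j)_{j\in I}$ such that
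\begin{enumerate}
\item $|U_j|\ge n^{-A'n}|V_j|$ for all $j\in I$, and $\Gamma'$ has clique density at least $n^{-A'}$;
\item every vertex of $Q$ is adjacent in $\Gamma$ to every vertex of $\Gamma'$;
\item either $|Q|=1$ and all triples $xyz$ with $x\in Q$ and $yz\in E(\Gamma')$ are red, or $|Q|=n$ and all such triples are blue.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m(t)$. For a graph $P$ on $[m]$, let $S_P$ be the set of transversal cliques $(x,y_1,\dots,y_m)$ of $\Gamma$ such that $xy_jy_k$ is red for every $jk\in E(P)$. Set $\gamma_e=n^{-A(8t)^e}$. Choose $P$ with as many edges as possible subject to $S_P$ having density at least $\gamma_{e(P)}$ in $V_0\times\dots\times V_m$. The empty graph satisfies this condition, so $P$ exists. Let $\gamma=\gamma_{e(P)}$ and let $I$ be a clique or an independent set of order $t$ in $P$.

Suppose first that $I$ is a clique. By averaging, we can fix $x$ and $(y_l)_{l\notin I}$ so that at least a $\gamma$ fraction of $\prod_{j\in I}V_j$ completes them to an element of $S_P$. Take $Q=\{x\}$, let $U_j$ be the neighborhood of $x$ in $V_j$ and let $\Gamma'$ consist of the edges of $\Gamma$ between these sets that are red with $x$. Then $|U_j|\ge\gamma|V_j|$ and $\Gamma'$ has clique density at least $\gamma$.

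Suppose now that $I$ is independent. Put $\omega=(x,(y_l)_{l\notin I})$ and let $K$ be the set of transversal cliques of $\Gamma$ on $(V_j)_{j\in I}$. Apart from the condition $(y_j)_{j\in I}\in K$, each condition defining $S_P$ involves only $\omega$ and at most one $y_j$ with $j\in I$. Thus $S_P$ has the form required in Lemma~\ref{lem:key}, where we take $N_j(\omega)=\emptyset$ if $\omega$ itself violates a condition.

Let $B$ be the union of the sets $S_{P+jk}$ over all pairs $jk\subseteq I$. By the choice of $P$, its density is at most $t^2\gamma^{8t}\le\gamma^{7t}$. Apply Lemma~\ref{lem:key}, let $Q$ be the set of first coordinates of $\omega_1,\dots,\omega_n$ and let $\Gamma'$ consist of the edges of $\Gamma$ between the sets $U_j$ that are blue with every vertex of $Q$. Each tuple counted in that lemma is a clique of $\Gamma'$. Since $\gamma\ge n^{-O_{t,A}(1)}$, the result follows.
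\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $H=K_s^{(3)}$ and that $n$ is large. Let $L=s+d-1$, $t_L=2$ and $t_{i-1}=m(t_i)+1$. Given a coloring on at least $n^{Cn}$ vertices, let $\Gamma_0$ be a balanced complete $t_0$-partite graph on them. Apply Lemma~\ref{lem:step} with $t=t_1,\dots,t_L$ in turn, starting from $A=1$. The exponents that arise depend only on $s$ and $d$, so the parts remain large enough provided $C$ is large in terms of $s$ and $d$. We obtain graphs $\Gamma_0\supseteq\Gamma_1\supseteq\dots\supseteq\Gamma_L$ and disjoint sets $Q_1,\dots,Q_L$, each of which is a red singleton or a blue $n$-set.

Let $x\in Q_i$, $y\in Q_j$ and $z\in Q_k$ with $i<j<k$. Since $z$ is a vertex of $\Gamma_j$, the pair $yz$ is an edge of $\Gamma_{j-1}$ and hence of $\Gamma_i$. Therefore $xyz$ has the color of $Q_i$. Either $s$ of the sets are red, giving a red $K_s^{(3)}$, or $d$ of them are blue, giving a blue $K_d^{(3)}(n)$.
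\end{proof}

\subsection{A correlation inequality}\label{sec:star}

The next lemma turns upper bounds on the density of weighted bipartite graphs into a lower bound on almost all common neighborhoods. Its mechanism, the nonnegativity of the moments of an inner product, is that of Kelley and Meka~\cite{KM} and Kelley, Lovett and Meka~\cite{KLM}. The same positivity drives the geometric lemma of Balister et al.~\cite{BBC}. For our application, it is essential that the error be linear in $h/R$.

\begin{lemma}\label{lem:star}
For every $t\ge1$, there exists $c$ such that the following holds. Let $R$ be even, $q=R/(R-1)$, $1\le h\le R/c$ and $\eps=h/R$. Let $\omega,y_1,\dots,y_t$ be independent random variables. Suppose that, for each $j$, the function $w_j(\omega,y_j)$ satisfies
\begin{enumerate}
\item[(a)] $0\le w_j\le e^{3h}$;
\item[(b)] $\|\EE_\omega f(\omega)w_j(\omega,\cdot)\|_R\le\|f\|_q$ for all $f\ge0$;
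\item[(c)] $\EE_\omega w_j(\omega,y_j)\ge1-\eps$ with probability at least $1-e^{-3h}$.
\end{enumerate}
Then $a(y)=\EE_\omega\prod_jw_j(\omega,y_j)$ satisfies
\[\EE a^R\le e^{2t^2h}\qquad\text{and}\qquad\Pr(a<1-c\eps)\le2te^{-3h}.\]
\end{lemma}

\begin{proof}
Take any indices $j_1,\dots,j_r$, with repetitions allowed, and independent $z_1,\dots,z_r$, where $z_l$ is distributed as $y_{j_l}$. Set $M_r=\EE_\omega\prod_{l\le r}w_{j_l}(\omega,z_l)$ and $M_0=1$. Applying (b) to $f=\prod_{l<r}w_{j_l}(\cdot,z_l)$ gives
\[\EE_{z_r}M_r^R\le(\EE f^q)^{R-1}\le\|f\|_\infty(\EE f)^{R-1}\le e^{3(r-1)h}M_{r-1}^{R-1}.\]
Since $\EE M_{r-1}^{R-1}\le\max(1,\EE M_{r-1}^R)$, induction yields
\begin{equation}\label{eq:moment}
\EE M_r^R\le e^{2r^2h}.
\end{equation}
This includes the first assertion.

For the second, let $a_r=\EE_\omega\prod_{j\le r}w_j(\omega,y_j)$. We show by induction that $a_r\ge1-c_r\eps$ outside an event of probability $2re^{-3h}$, where $c_r$ depends only on $r$. The case $r=1$ is (c).

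For the step from $r$ to $r+1$, write $u=(y_1,\dots,y_r)$ and call $u$ \emph{good} if $a_r(u)\ge1-c_r\eps$. Define a function of $\omega$ by
\[v_u=\prod_{j\le r}w_j(\cdot,y_j)-a_r(u)\]
if $u$ is good and $v_u=0$ otherwise. Let $\xi=\langle v_u,v_{u'}\rangle$, where $u'$ is an independent copy of $u$ and the inner product is an expectation over $\omega$. All moments of $\xi$ are nonnegative, since $\EE\xi^i=\|\EE v_u^{\otimes i}\|^2$.

If $u$ and $u'$ are both good, then $\xi=M-a_r(u)a_r(u')$, where $M$ is a variable of the form $M_{2r}$. In every case, therefore,
\[|1+\xi|\le\max\{1,\ M+2c_r\eps,\ a_r(u)a_r(u')\}.\]
As $(M+2c_r\eps)^R\le e^{2c_rh}(1+M^R)$, it follows from~\eqref{eq:moment} that $\EE(1+\xi)^R\le e^{O_r(h)}$. Let $k$ be an even integer with $3h\le k\le5h$, noting that $k\le R$ if $c\ge5$. Each term in the binomial expansion of $\EE(1+\xi)^R$ is nonnegative, so
\[\EE\xi^k\le e^{O_r(h)}\binom Rk^{-1}\le e^{O_r(h)}(k/R)^k\le(b\eps)^k\]
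for some $b$ depending only on $r$.

Similarly, call $z=y_{r+1}$ good if it satisfies the inequality in (c). Let $v'_z=w_{r+1}(\cdot,z)-\EE_\omega w_{r+1}(\omega,z)$ for good $z$ and $v'_z=0$ otherwise. The same argument gives $\|\EE (v'_z)^{\otimes k}\|^2\le(b\eps)^k$, after increasing $b$ if necessary. By the Cauchy--Schwarz inequality,
\[\EE\langle v_u,v'_z\rangle^k=\big\langle\EE v_u^{\otimes k},\EE(v'_z)^{\otimes k}\big\rangle\le(b\eps)^k.\]
Hence $|\langle v_u,v'_z\rangle|\le eb\eps$ outside an event of probability $e^{-k}\le e^{-3h}$. When this holds and both $u$ and $z$ are good,
\[a_{r+1}(u,z)=a_r(u)\,\EE_\omega w_{r+1}(\omega,z)+\langle v_u,v'_z\rangle\ge1-(c_r+1+eb)\eps,\]
which completes the induction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

A natural way to obtain condition (b) is to pass to subsets that maximize the density of $S$ times a small power of their sizes. Fox, Wigderson and Zhou~\cite{FWZ} use an optimization of this kind in their proof of Nikiforov's blowup theorem~\cite{Ni} (see also~\cite{Mu} for hypergraphs). For us, the obstacle is that $B$ might be dense in the resulting subsets. We therefore optimize over measures instead, using the duality between entropy and norm inequalities (see~\cite{CC}). We control $B$ through penalty terms that are linear under reweighting, so that they cancel from the optimality condition.

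Set
\[R=2n,\qquad q=\frac R{R-1},\qquad h=\log(1/\gamma)+2,\qquad\eps=\frac hR,\qquad\delta=\gamma^{7t}.\]
Then $h\le1/\gamma$ and $\eps=o(1)$. Implicit constants below depend only on $t$. We treat $\omega$ as coordinate $0$, denote marginals by subscripts and also write $K$ for the event $y\in K$.

\medskip
\noindent{\bf 1. Choosing a measure.}
Call a probability measure $\nu$ on $\Omega\times\prod_jV_j$ \emph{admissible} if $y_j\in N_j(\omega)$ almost surely for all $j$ and $y_1,\dots,y_t$ are conditionally independent given $\omega$. For admissible $\nu$ with $\nu(K)>0$, let $\mu=\nu(\cdot\mid K)$ and define
\[\Psi(\nu)=\Big(D(\mu\|\pi)-\frac1q\sum_{i=0}^tD(\mu_i\|\pi_i)\Big)+\frac{\gamma}{\nu(K)}+\frac{\gamma\,\mu(B)}{\delta}.\]
All three terms are nonnegative, the first because relative entropy with respect to a product measure is superadditive. The admissible measures form a compact set, $\Psi$ is continuous where it is defined and $\Psi\to\infty$ as $\nu(K)\to0$. Hence $\Psi$ attains its minimum. We fix a minimizer $\nu$.

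Conditioning $\pi$ on the event that $y_j\in N_j(\omega)$ for all $j$ gives an admissible measure whose three terms are at most $\log(1/\gamma)$, $1$ and $1$. Thus $\Psi(\nu)\le h$ and, in particular,
\begin{equation}\label{eq:penalty}
\nu(K)\ge\gamma/h\qquad\text{and}\qquad\nu(B)\le\mu(B)\le h\delta/\gamma\le\gamma^{5t}.
\end{equation}
Let $\rho=\mu_1\times\dots\times\mu_t$. We have
\[D(\mu\|\mu_0\times\rho)=D(\mu\|\pi)-\sum_iD(\mu_i\|\pi_i)\le h.\]
Since $\mu$ is supported on $K$, this implies
\begin{equation}\label{eq:K}
\rho(K)\ge e^{-h}.
\end{equation}

\medskip
\noindent{\bf 2. Consequences of minimality.}
Let $\sigma_i=\mu_i^{1/q}\pi_i^{1/R}$, which has total mass at most $1$ by H\"older's inequality. On the support of $\mu$, put $\ell=\log(\mu/\prod_i\sigma_i)$.

Fix $j\ge1$ and a function $g=g(\omega,y_j)\ge0$ with $\EE_\mu g=1$. The measure $\nu^g=g\nu/\EE_\nu g$ is admissible, conditioning it on $K$ gives $g\mu$, and $\nu^g(K)=\nu(K)/\EE_\nu g$. Expanding the relative entropies, we find that
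\begin{equation}\label{eq:expand}
\Psi(\nu^g)=\Lambda(g)+D(g\mu\|\mu)-\frac1q\sum_{i=0}^tD((g\mu)_i\|\mu_i),
\end{equation}
where
\[\Lambda(g)=\EE_\mu[g\ell]+\frac{\gamma\,\EE_\nu g}{\nu(K)}+\frac{\gamma\,\EE_\mu[g1_B]}{\delta}\]
is linear in $g$.

Apply~\eqref{eq:expand} to $1+\theta(g-1)$, with $\theta$ small and of either sign. The relative entropies are then $O(\theta^2)$ as $\theta\to0$, so minimality forces $\Lambda(g)=\Lambda(1)=\Psi(\nu)$. Using this and minimality once more, now for $g$ itself, we obtain
\begin{equation}\label{eq:opt}
\EE_\mu[g\ell]\le h\qquad\text{and}\qquad D((g\mu)_0\|\mu_0)+D((g\mu)_j\|\mu_j)\le q\,D(g\mu\|\mu).
\end{equation}

In the first inequality, take $g$ to be the normalized indicator of a point $(\omega,y_j)$ in the support of $\mu_{0j}$. Then
\[h\ge\EE_\mu[\ell\mid\omega,y_j]\ge\log\frac{\mu_{0j}(\omega,y_j)}{\sigma_0(\omega)\sigma_j(y_j)}.\]
Here the omitted term is the relative entropy of a probability measure with respect to a measure of mass at most $1$, and so is nonnegative. Taking the normalized indicator of a single value of coordinate $i$ gives $\mu_i\le e^h\sigma_i$ in the same way. Writing $\phi_i=(\pi_i/\mu_i)^{1/R}$ on the support of $\mu_i$, we have shown that
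\begin{equation}\label{eq:pointwise}
\frac{\mu_{0j}}{\mu_0\mu_j}\le e^h\phi_0\phi_j\qquad\text{and}\qquad\mu_i\le e^{Rh}\pi_i.
\end{equation}

Next, let $f(\omega)$ and $f'(y_j)$ be nonnegative with $\zeta=\EE_\mu[ff']>0$, and take $g=ff'/\zeta$. By the second inequality in~\eqref{eq:opt} and Jensen's inequality,
\begin{align*}
\log\zeta&=\EE_{g\mu}\log f+\EE_{g\mu}\log f'-D(g\mu\|\mu)\\
&\le\frac1q\EE_{g\mu}\log\frac{f^q\mu_0}{(g\mu)_0}+\frac1q\EE_{g\mu}\log\frac{(f')^q\mu_j}{(g\mu)_j}
\le\log\|f\|_{L^q(\mu_0)}+\log\|f'\|_{L^q(\mu_j)}.
\end{align*}
That is,
\begin{equation}\label{eq:hyper}
\EE_\mu[ff']\le\|f\|_{L^q(\mu_0)}\|f'\|_{L^q(\mu_j)}.
\end{equation}

\medskip
\noindent{\bf 3. Applying the correlation inequality.}
From now on, $\omega\sim\mu_0$ and $y\sim\rho$ are independent. Let $w_j=\mu_{0j}/(\mu_0\mu_j)$ where both $\phi_0$ and $\phi_j$ are at most $e^h$, and let $w_j=0$ elsewhere. Note that $w_j(\omega,y_j)>0$ implies $y_j\in N_j(\omega)$.

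Condition (a) of Lemma~\ref{lem:star} follows from~\eqref{eq:pointwise}, and (b) follows from~\eqref{eq:hyper} by duality. For (c), observe that $\EE\phi_i^R\le1$. Hence $\phi_j(y_j)\le e^h$ outside an event of probability $e^{-Rh}$. For such $y_j$, the untruncated ratio has mean $1$ over $\omega$, so
\[1-\EE_\omega w_j(\omega,y_j)\le e^{2h}\,\EE[\phi_01_{\phi_0>e^h}]\le e^{-(R-3)h}\le\eps.\]
Lemma~\ref{lem:star} therefore applies to $a(y)=\EE_\omega\prod_jw_j(\omega,y_j)$.

We also need to bound $b(y)=\EE_\omega[1_B(\omega,y)\prod_jw_j(\omega,y_j)]$. Fix $\omega$ in the support of $\mu_0$ and let $\kappa(\omega)=\nu(K\mid\omega)$. Each conditional marginal satisfies $\mu(y_j\mid\omega)\le\nu(y_j\mid\omega)/\kappa(\omega)$. As $\nu$ is admissible, the product of the conditional marginals of $\mu$ gives $B$ probability at most $\nu(B\mid\omega)/\kappa(\omega)^t$. A probability is at most its own $t$th root, so this probability is also at most $\nu(B\mid\omega)^{1/t}/\kappa(\omega)$. Since $\mu_0=\kappa\nu_0/\nu(K)$, Jensen's inequality and~\eqref{eq:penalty} give
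\[\EE b\le\frac{\nu(B)^{1/t}}{\nu(K)}\le h\gamma^4.\]
Thus $\Pr(b>\eps)\le R\gamma^4\le2\gamma^3$. Combining this with~\eqref{eq:K} and Lemma~\ref{lem:star}, we conclude that
\begin{equation}\label{eq:good}
\Pr\big(y\in K\text{ and }a(y)-b(y)\ge1-(c+1)\eps\big)\ge e^{-h}/2.
\end{equation}

\medskip
\noindent{\bf 4. Sampling.}
Choose $\omega_1,\dots,\omega_R$ independently from $\mu_0$. Let $T$ be the set of $y\in K$ with $(\omega_i,y)\notin B$ for all $i$, and put
\[f_j=\prod_{i=1}^Rw_j(\omega_i,\cdot),\qquad W=\EE_y\Big[1_T(y)\prod_jf_j(y_j)\Big],\qquad W'=\EE_y\prod_jf_j(y_j).\]
By~\eqref{eq:good}, Lemma~\ref{lem:star} and the identity $\eps R=h$,
\[\EE W=\EE_y[1_K(a-b)^R]\ge e^{-O(h)}\qquad\text{and}\qquad\EE W'=\EE_y a^R\le e^{O(h)}.\]

Let $\mathcal E$ be the event that the $\omega_i$ have at least $n$ distinct first coordinates. If it fails, at least $n$ of the samples repeat an earlier first coordinate. By~\eqref{eq:pointwise} and the assumption on $|X|$, this has probability at most
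\[2^R\big(Re^{Rh}/|X|\big)^n\le2^Re^{-n^2h}.\]
Since $W\le e^{3tRh}$ always holds, we still have $\EE[W1_{\mathcal E}]\ge e^{-O(h)}$. We may therefore fix an outcome in $\mathcal E$ for which
\begin{equation}\label{eq:outcome}
W\ge\eta(1+W'),\qquad\text{where }\eta=e^{-O(h)}.
\end{equation}

It remains to replace the weights by sets. The function $p_j=f_j\mu_j/\pi_j$ is at most $M=e^{4Rh}$. Choose $\theta_1,\dots,\theta_t$ independently and uniformly from $[0,M]$, and let $U_j=\{p_j>\theta_j\}$ and $U=\prod_jU_j$. If $\pi'$ denotes the uniform measure on $\prod_jV_j$, then
\[\EE\,\pi'(T\cap U)=M^{-t}W\qquad\text{and}\qquad\EE\,\pi'(U)=M^{-t}W'.\]
By~\eqref{eq:outcome}, some choice of thresholds satisfies
\[\pi'(T\cap U)\ge\eta\big(M^{-t}+\pi'(U)\big).\]
For this choice, $T$ has density at least $\eta=\gamma^{O(1)}$ in $U$, and $|U_j|/|V_j|\ge\eta M^{-t}=\gamma^{O(n)}$. Moreover, $f_j>0$ on $U_j$, so $U_j\subseteq\bigcap_iN_j(\omega_i)$. Keeping $n$ samples with distinct first coordinates completes the proof. \qed

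\section{A limitation of pair constructions}\label{sec:pair}

The idea behind Theorem~\ref{thm:pair} is that, in a pair construction, vertices with the same labels to a set have the same link on that set.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
For the lower bound, let $N=\lfloor n^{s^2/4}\rfloor$ and color each triple red independently with probability $\beta=\frac12N^{-3/s^2}\ge\frac12n^{-3/4}$. The expected number of red copies of $K_{s,s,s}^{(3)}$ is at most $N^{3s}\beta^{s^3}=2^{-s^3}$. The expected number of blue copies of $K_{1,n,n}^{(3)}$ is at most $N^{2n+1}e^{-\beta n^2}=o(1)$. Some coloring therefore contains neither.

For the upper bound, let $M=(8n)^s$ and consider a pair construction of complexity $p$ on $(22np)^{s+1}\ge sp+p(ep)^sM$ vertices. Let $X$ consist of the first $sp$ vertices. Each $y\notin X$ has the same label to some $s$ vertices of $X$. There are at most $p\binom{sp}s\le p(ep)^s$ choices for this label and these vertices. Hence there are a label $c$, an $s$-set $A\subseteq X$ and an $M$-set $U$ disjoint from $X$ such that $f(xy)=c$ for all $x\in A$ and $y\in U$.

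Let $\Gamma$ be the graph on $U$ whose edges are the pairs $yz$ for which $g(c,f(yz),c)$ is red. For every $x\in A$, the triple $xyz$ is red exactly when $yz\in E(\Gamma)$. An independent set of order $2n$ in $\Gamma$ would give a blue $K_{1,n,n}^{(3)}$. If there is none, Tur\'an's theorem shows that $\Gamma$ has average degree at least $M/(2n)-1$. By the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}, a $K_{s,s}$-free graph on $M$ vertices has average degree at most
\[(s-1)^{1/s}M^{1-1/s}+s-1\le\frac M{4n}+s-1<\frac M{2n}-1.\]
Thus $\Gamma$ contains $K_{s,s}$, which forms a red $K_{s,s,s}^{(3)}$ with $A$.

Finally, write $r=r(G,H)$. If $p\le r^{1/s^2}$ and $n$ is large, then $22np\le r^{6/s^2}$. It follows that $r^p(G,H)\le r^{6(s+1)/s^2}\le r^{9/s}$.
\end{proof}

\section{Concluding remarks}

\subsection{More parts}

Because we apply Ramsey's theorem at each step, our constant in Theorem~\ref{thm:main} grows like a tower in $d$. We expect that polynomial dependence suffices.

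\begin{conj}
For every $s$, there exists $C$ such that $r(K_s^{(3)},K_d^{(3)}(n))\le2^{d^Cn\log n}$ for all $d\ge3$ and $n\ge2$.
\end{conj}

Passing to the complete hypergraph appears to need a further idea. The $n$ vertices supplied by Lemma~\ref{lem:key} are sampled independently, so we have no control over the triples that contain two of them. In particular, our results do not decide the conjecture from~\cite{CFG} that, for each $c$, some fixed $s$ satisfies $r(K_s^{(3)},K_n^{(3)})\ge2^{\Omega(n^c)}$.

\subsection{Pair constructions for cliques}

The Ramsey numbers in Theorem~\ref{thm:pair} are polynomial in $n$, and the proof uses the fact that all edges of the blue hypergraph pass through one vertex. It remains possible that pair constructions of subpolynomial complexity are optimal, up to a fixed power, when both hypergraphs are complete.

\end{document}
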